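\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathrm H}
\newcommand{\U}{\mathrm U}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\hdg}{\mathrm{hdg}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Hodge groups of superelliptic jacobians]
{Centers of Hodge groups of superelliptic jacobians via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $f(x)\in\C[x]$ be a polynomial of degree $n\ge2$ with distinct roots, and
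let $q=p^r$, $r\ge 1$, be a power of a prime $p\nmid n$. Denote by $\mu_q$ the
group generated by $\zeta_q=e^{2\pi i/q}$. The smooth projective model
$C_{f,q}$ of the curve $y^q=f(x)$ has the automorphisms
\[
\delta_\omega\colon (x,y)\mapsto(x,\omega y),\qquad \omega\in\mu_q .
\]
The covering $(x,y)\mapsto(x,y^p)$ yields a surjection of jacobians
$J(C_{f,q})\to J(C_{f,q/p})$, whose target is zero when $q=p$. Let $J^{(f,q)}$
be the identity component of the kernel. This abelian variety has dimension
$(n-1)\varphi(q)/2$, and $\omega\mapsto\delta_\omega$ makes $E=\Q(\zeta_q)$ a
subfield of its endomorphism algebra. Up to isogeny, $J(C_{f,q})$ is the
product of the $J^{(f,p^j)}$, $1\le j\le r$; see \cite{Z05}.

Zarhin (\cite{Z00,Z05}, \cite[Cor.~5.3]{Z09}) showed that
\begin{equation}\label{end}
\End^0(J^{(f,p^j)})=\Q(\zeta_{p^j})\qquad(1\le j\le r)
\end{equation}
whenever $f$ is defined over a field $K\subset\C$ such that either $n\ge5$ and
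$\Gal(f/K)$ is $\mathbf S_n$ or $\mathbf A_n$, or $n=4$, $\zeta_q\in K$ and
$\Gal(f/K)=\mathbf S_4$. Xue and Zarhin \cite{XZ} went on to study the center
of the Hodge group of $J^{(f,q)}$. The purpose of this note is to give a short
proof of their main theorem.

\begin{thm}[{\cite[Th.~1.2]{XZ}}]\label{main0}
If $q>2$, then the center of $\Hdg(J^{(f,q)})$ has dimension at least
$\varphi(q)/2$.
\end{thm}

The three companion theorems of \cite{XZ} come out of the same computation.
Assume from now on that $q>2$. Put $E_-=\{e\in E\mid\bar e=-e\}$, and let
$\U_q$ be the algebraic $\Q$-torus of elements of $E^*$ with $e\bar e=1$. Its
Lie algebra is $E_-$, of dimension $\varphi(q)/2$.

\begin{thm}[{\cite[Th.~1.3]{XZ}}]\label{main}
If $\End^0(J^{(f,q)})=E$, in particular under the above conditions on
$\Gal(f/K)$, then the center of $\Hdg(J^{(f,q)})$ is $\U_q$ and the center of
its Lie algebra is $E_-$.
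\end{thm}

\begin{thm}[{\cite[Th.~1.6]{XZ}}]\label{mainfull}
Suppose that \eqref{end} holds. Put $E_j=\Q(\zeta_{p^j})$ and
$Z=\prod_{j=1}^rJ^{(f,p^j)}$. Then the center of the Lie algebra of $\Hdg(Z)$
is the $\varphi(q)/2$-dimensional space
\[
\mathcal E_-=\bigl\{(\Tr_{E/E_j}(e))_{j=1}^r\mid e\in E_-\bigr\}
\subset\textstyle\bigoplus_{j=1}^r E_j .
\]
\end{thm}

\begin{thm}[{\cite[Th.~1.9]{XZ}}]\label{mainD}
Some simple abelian subvariety of $J^{(f,q)}$ has dimension at least
$\varphi(\varphi(q))$ if $p$ is odd, and at least $2^{r-3}$ if $p=2$ and
$r\ge3$.
\end{thm}

\begin{rem}
In \cite{XZ} the Galois group of $f$ is used only through \eqref{end}, which
we have therefore taken as the hypothesis. For $n=4$ the condition
$\zeta_q\in K$ is recorded there when \eqref{end} is quoted, but is not
repeated in Theorems 1.3 and 1.6. We read it as part of their hypotheses.
\end{rem}

The proof in \cite{XZ} starts from the multiplicities $[na/q]$ of the
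eigenvalues of $\delta_{\zeta_q}$ on differentials. It relates them to the
center by Galois descent and computes their Fourier coefficients using a
Fourier series, Gauss sums and a reduction to primitive characters. It then
quotes Dirichlet's theorem that $L(1,\chi)\ne0$.

We work instead with the traces of the $\delta_\omega$, regarded simply as
complex numbers. The dimension of the center is at least that of the
$\Q$-span of their imaginary parts. The fixed points of $\delta_\omega$ show
that this span contains all the numbers $\cot(\pi a/q)$, $0<a<q$, and
$\varphi(q)/2$ of these are linearly independent. Multiplicities, descent,
Fourier series and Gauss sums are not needed, and the required case of
Dirichlet's theorem is proved rather than quoted.

The ingredients have earlier sources. Reaching the center by a trace that
kills commutators is an idea of \cite{Z04,XZ}, where the trace is $E$-valued.
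The independence of the cotangents is due to Chowla \cite{Chowla} for prime
denominators; Okada \cite{Okada} treats all denominators. The proof we include
is the classical one by characters, followed by Dirichlet's argument for
nonreal characters and a variant of the familiar parity argument for the
Legendre symbol. Ewing and Edmonds \cite{EE} combined this independence with a
fixed point formula in their work on bordism of periodic maps of surfaces, and
Zarhin \cite{Z21} used the holomorphic fixed point formula to describe the
multiplicities for automorphisms of prime order. What this note adds is the
direct passage from the Hodge group to the cotangents.

Section \ref{AV} contains a lemma valid for all complex abelian varieties.
In Section \ref{proofs} we prove the four theorems, granting the independence
of the cotangents, which is established in Section \ref{cotangents}.

\section{Complex abelian varieties}\label{AV}

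Let $Z$ be a complex abelian variety and $V=\HH_1(Z,\Q)$. Let $h$ be the
operator on
\[
V_\C=\Lie(Z)\oplus\overline{\Lie(Z)}
\]
that equals $1$ on the first summand and $-1$ on the second. We recall the
standard properties of the Hodge group (\cite[\S3]{Deligne},
\cite[\S6]{Z85}). It is a connected reductive $\Q$-subgroup of $\GL(V)$ that
preserves every polarization, and its centralizer in $\End_\Q(V)$ is
$\End^0(Z)$. Its Lie algebra $\hdg$ is the smallest $\Q$-Lie subalgebra of
$\End_\Q(V)$ with $h\in\hdg_\C$. In particular, if $\cc_Z$ denotes the center
of $\hdg$, then $\hdg=[\hdg,\hdg]\oplus\cc_Z$, and $\cc_Z$ consists of central
elements of $\End^0(Z)$ that change sign under the Rosati involution.

Write $\tr$ for the trace on $V$ or $V_\C$, and define a $\Q$-linear map
\[
\tau_Z\colon\End^0(Z)\to\C,\qquad
\tau_Z(u)=\tr(uh)=\tr(u\mid\Lie(Z))-\overline{\tr(u\mid\Lie(Z))}.
\]

\begin{lem}\label{trace}
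\textup{(i)} $\dim_\Q\cc_Z\ge\dim_\Q\tau_Z(\End^0(Z))$.

\textup{(ii)} If $\tau_Z(u)=0$, then $\tr(uz)=0$ for all $z\in\hdg$.
\end{lem}

\begin{proof}
Let $u\in\End^0(Z)$. As $u$ commutes with $\hdg$, the linear form
$z\mapsto\tr(uz)$ vanishes on $[\hdg,\hdg]$.

(i) Take a basis $z_1,\dots,z_d$ of $\cc_Z$ and write
$h\equiv\sum\lambda_kz_k$ modulo $[\hdg,\hdg]_\C$, with $\lambda_k\in\C$. Then
$\tau_Z(u)=\sum\lambda_k\tr(uz_k)$ lies in $\Q\lambda_1+\dots+\Q\lambda_d$.

(ii) The kernel of our form on $\hdg$ is a Lie subalgebra whose
complexification contains $h$. Hence it is all of $\hdg$.
\end{proof}

\section{Proof of main results}\label{proofs}

Fix an integer $m\ge1$ with $mn\equiv1\pmod q$. For $\omega\in\mu_q$ put
\[
c(\omega)=\frac{1+\omega}{1-\omega}\quad(\omega\ne1),\qquad c(1)=0,\qquad
t(\omega)=n\,c(\omega)-c(\omega^m).
\]
Note that $\overline{c(\omega)}=c(\omega^{-1})=-c(\omega)$, so that
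$c(\omega)\in E_-$.

Let $\delta\ne1$ be an automorphism of finite order of a compact Riemann
surface $C$, and let $T$ be its trace on holomorphic differentials, or
equivalently on the dual space $\Lie(J(C))$. The holomorphic Lefschetz formula
\cite[Ch.~3, \S4]{GH} states that $1-\bar T=\sum_P(1-\epsilon_P)^{-1}$, where
$P$ runs over the fixed points of $\delta$ and $\epsilon_P$ is the derivative
of $\delta$ at $P$. Subtracting the conjugate equation, we get
\[
\tau_{J(C)}(\delta)=T-\bar T=\sum_P\frac{1+\epsilon_P}{1-\epsilon_P}.
\]

For $\omega\ne1$ the fixed points of $\delta_\omega$ on $C_{f,q}$ are the $n$
points with $y=0$ and the point at infinity, which is unique because
$(n,q)=1$. At the former, $y$ is a local parameter and $\epsilon_P=\omega$. At
infinity, $y$ has a pole of order $n$, so $\epsilon_P^{-n}=\omega$; as
$\epsilon_P^q=1$, this means that $\epsilon_P=\omega^{-m}$. Thus
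$\tau_{J(C_{f,q})}(\delta_\omega)=t(\omega)$, and this is trivially true for
$\omega=1$ too. The same holds, with the same $m$, for every divisor of $q$.
Since the covering $(x,y)\mapsto(x,y^p)$ carries $\delta_\omega$ to
$\delta_{\omega^p}$, additivity of traces gives
\begin{equation}\label{key}
\tau_{J^{(f,p^j)}}(\omega)=t(\omega)-t(\omega^p)
\qquad(1\le j\le r,\ \omega\in\mu_{p^j}).
\end{equation}
Below we abbreviate $J^{(f,q)}$ to $J$.

\begin{proof}[Proof of Theorem \ref{main0}]
Let $\omega\in\mu_q$. We compute in $\C$ modulo the $\Q$-subspace
$\tau_J(E)$. By \eqref{key},
\[
t(\omega)\equiv t(\omega^p)\equiv\dots\equiv t(\omega^q)=0 .
\]
So $c(\omega^m)\equiv n\,c(\omega)$ for all $\omega\in\mu_q$. Applying this
$\varphi(q)$ times gives $c(\omega)\equiv n^{\varphi(q)}c(\omega)$, whence
$c(\omega)\equiv0$ because $n\ge2$. By Theorem \ref{cot} below, the
$c(\omega)$ span $E_-$. Therefore
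\begin{equation}\label{onto}
\tau_J(E)\supset E_- ,
\end{equation}
and $\dim_\Q\cc_J\ge\varphi(q)/2$ by Lemma \ref{trace}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A central element $u$ of $\Hdg(J)(\C)$ belongs to
$\End^0(J)\otimes\C=E\otimes\C$ and preserves a polarization. The Rosati
involution of the CM-field $E$ is complex conjugation \cite[\S21]{Mumford}, so
$u\in\U_q(\C)$. Thus the center lies in $\U_q$, which is connected of
dimension $\varphi(q)/2$. Theorem \ref{main0} forces equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfull}]
Let $z\in\cc_Z$. It commutes with the projections of $Z$ to its factors, so
$z=(z_j)\in\bigoplus E_j$ by \eqref{end}. It changes sign under the Rosati
involution of a product polarization, so $z_r\in E_-$.

The right side of \eqref{key} does not depend on $j$; hence
$\tau_{J^{(f,p^j)}}$ and $\tau_J$ agree on $E_j$. Given $j<r$ and $e\in E_j$,
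let $u\in\End^0(Z)$ act as $e$ on the $j$th factor, as $-e$ on the last one,
and as $0$ on the others. Then $\tau_Z(u)=0$. Since $\HH_1(J^{(f,p^j)},\Q)$
has dimension $n-1$ over $E_j$ for every $j$, Lemma \ref{trace}(ii) gives
\[
0=\tr(uz)=(n-1)\Tr_{E_j/\Q}\bigl(e\,(z_j-\Tr_{E/E_j}(z_r))\bigr).
\]
As $e$ is arbitrary, $z_j=\Tr_{E/E_j}(z_r)$. Thus
$\cc_Z\subset\mathcal E_-$. Finally, the image of $\tau_Z$ contains
$\tau_J(E)\supset E_-$, so $\dim_\Q\cc_Z\ge\dim_\Q\mathcal E_-$ by
Lemma \ref{trace}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainD}]
Put $N=\varphi(q)$ if $p$ is odd and $N=2^{r-2}$ if $p=2$, $r\ge3$. The
asserted bound is $\varphi(N)$. The group $G=\Gal(E/\Q)=(\Z/q\Z)^*$ is cyclic
of order $N$ in the first case and is $\{\pm1\}\times\Z/N\Z$ in the second.
In both cases it has a character $\chi$ of order $N$ with $\chi(-1)=-1$.

Let $Z_k\subset J$ be the isotypic components of $J$. Each $\Lie(Z_k)$ is a
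sum of lines on which $E$ acts through elements of $G$, so $\tau_{Z_k}$ acts
on $E$ as some $\theta_k\in\Z[G]$, and $\tau_J$ acts as $\sum\theta_k$. By the
normal basis theorem $E\otimes\C$ contains each character of $G$ once, and
$\chi$ occurs in $E_-\otimes\C$. So \eqref{onto} shows that
$\chi(\theta_k)\ne0$ for some $k$. The same is then true for all $\varphi(N)$
Galois conjugates of $\chi$. Hence $\theta_k$ has rank at least $\varphi(N)$,
and $\dim_\Q\cc_{Z_k}\ge\varphi(N)$ by Lemma \ref{trace}(i).

Let $A\subset Z_k$ be a simple abelian subvariety. The algebras $\End^0(Z_k)$
and $\End^0(A)$ have the same center $F$, a field of degree at most $2\dim A$.
As $\cc_{Z_k}$ lies in the $(-1)$-eigenspace of an involution of $F$, we get
$\varphi(N)\le[F:\Q]/2\le\dim A$.
\end{proof}

\section{Cotangents}\label{cotangents}

We regard the characters of $G=(\Z/q\Z)^*$ as Dirichlet characters and put
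$L(s,\chi)=\sum_{k\ge1}\chi(k)k^{-s}$. For $\chi\ne1$ the partial sums of
$\chi$ are bounded, so this series converges and is holomorphic for
$\operatorname{Re}s>0$. For $0<a<q$, Euler's partial fraction expansion reads
\[
c(\zeta_q^a)=i\cot\frac{\pi a}{q}
=\frac{iq}{\pi}\sum_{k\ge0}\Bigl(\frac1{kq+a}-\frac1{kq+q-a}\Bigr).
\]
If $\chi$ is odd, that is, $\chi(-1)=-1$, then multiplying by $\chi(a)$ and
summing we obtain
\begin{equation}\label{L}
\sum_{a\in G}\chi(a)\,c(\zeta_q^a)=\frac{2iq}{\pi}\,L(1,\chi).
\end{equation}

\begin{thm}[\cite{Chowla,Okada}]\label{cot}
The numbers $c(\zeta_q^a)$ with $0<a<q/2$ and $p\nmid a$ form a $\Q$-basis of
$E_-$.
\end{thm}

\begin{proof}
There are $\varphi(q)/2$ of them, so it suffices to prove their independence.
A linear relation can be written as $\sum_{a\in G}x(a)c(\zeta_q^a)=0$ with an
odd function $x\colon G\to\Q$. Let $\chi$ be an odd character. Apply the
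automorphism $\zeta_q\mapsto\zeta_q^b$, multiply by $\chi(b)$ and sum over
$b\in G$. By \eqref{L},
\[
L(1,\chi)\sum_{a\in G}x(a)\overline{\chi(a)}=0 .
\]
The next lemma now shows that $x$ is orthogonal to all odd characters. Being
odd, it is also orthogonal to the even ones, so $x=0$.
\end{proof}

\begin{lem}[Dirichlet]
If $\chi$ is an odd character modulo $q$, then $L(1,\chi)\ne0$.
\end{lem}

\begin{proof}
\emph{Case 1: $\chi\ne\bar\chi$.} For real $s>1$, the Euler products and the
orthogonality of the characters $\psi$ of $G$ give
\[
\prod_\psi L(s,\psi)
=\exp\Bigl(\varphi(q)\sum_{\ell^k\equiv1\ (\mathrm{mod}\ q)}
\frac1{k\ell^{ks}}\Bigr)\ge1,
\]
where $\ell$ runs over primes and $k\ge1$. Let $s\to1$. The factor with
$\psi=1$ is $O(1/(s-1))$ and the others are bounded. If $L(1,\chi)=0$, then
both $L(s,\chi)$ and its conjugate $L(s,\bar\chi)$ are $O(s-1)$, so the
product tends to $0$, a contradiction.

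\emph{Case 2: $\chi$ is real and $p=2$.} Being trivial on odd squares, $\chi$
has period $8$. Hence
\[
L(1,\chi)=\sum_{k\ge0}\Bigl[\Bigl(\frac1{8k+1}-\frac1{8k+7}\Bigr)
+\chi(3)\Bigl(\frac1{8k+3}-\frac1{8k+5}\Bigr)\Bigr],
\]
and every term is positive.

\emph{Case 3: $\chi$ is real and $p$ is odd.} Then $\chi$ is the Legendre
symbol modulo $p$, and $(p-1)/2$ is odd because $\chi(-1)=-1$. Formula
\eqref{L} for the modulus $p$ gives
\[
\frac{ip^2}{\pi}\,L(1,\chi)=\sum_{a=1}^{(p-1)/2}\chi(a)\,p\,c(\zeta_p^a).
\]
Since $1-\zeta_p^a$ divides $p$ in $\Z[\zeta_p]$, the number
$p\,c(\zeta_p^a)=2p/(1-\zeta_p^a)-p$ lies in $1+2\Z[\zeta_p]$. The sum has an
odd number of terms, so it lies in $1+2\Z[\zeta_p]$ as well and is not zero.
\end{proof}

\end{document}
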